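\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\title{Lax systems of arbitrary rank, non-singular times and\\ reconstruction by the topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
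\maketitle

\begin{abstract}
We prove that a Lax system of any rank, with an irreducible spectral curve and with $\hbar$-independent data at its poles, is of topological type at non-singular times. Non-singularity is a rigidity condition on the leading order in $\hbar$. Nothing is assumed about the genus, the parity in $\hbar$ or the branch points. The monodromy exponents are arbitrary, at the cost of a nowhere dense set of times when two of them coincide. For Jimbo--Miwa--Ueno systems with an irregular pole, non-singularity is automatic, so the topological recursion computes the correlation functions and the $\tau$-function of every power series solution with an irreducible curve. For Painlev\'e II--VI we remove the genericity assumption of Iwaki, Marchal and Saenz. Two examples show that the statement fails for unrestricted isomonodromic systems.
\end{abstract}

{\small Mathematics Subject Classification: 34M56, 34M55, 34E20, 14H70.}

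\tableofcontents

\section{Introduction}

Many asymptotic expansions in random matrix theory can be computed in two ways: from an isomonodromic linear system, or from the topological recursion of Eynard and Orantin \cite{EO}. Berg\`ere and Eynard \cite{BE}, and then Berg\`ere, Borot and Eynard \cite{BBE}, gave a framework for comparing the two. Determinantal formulas attach correlation functions $W_n$ to a system $\hbar\partial_x\Psi=\DD\Psi$, and these functions satisfy loop equations. On a curve of genus $0$, they are the solution selected by the recursion when the system has the \emph{topological type} (TT) property. Finding a criterion for this property is posed as an open problem in \cite{BBE}.

The property was proved for the reductions of KP in \cite{BBE} and for Painlev\'e II in \cite{IM}. Iwaki, Marchal and Saenz \cite{IMS} proved it for all six Painlev\'e equations, for non-singular times and generic monodromy parameters. There have been two main extensions. Belliard, Eynard and Marchal \cite{BEM} allow any rank, under six assumptions. These include genus $0$, smoothness of the auxiliary spectral curve, bounds on subleading terms and a condition ensuring parity in $\hbar$. Marchal and Orantin \cite{MO} treat generic $\mathfrak{sl}_2$ isomonodromic systems, and leave the expected extension to $\mathfrak{sl}_N$ open. The model curves $x=z^r$, $y=z^{s-r}$ are studied in \cite{BBKN}. The opposite problem, that of building a system or determinantal formulas from the recursion, is treated in \cite{BoE17,EGMO,ABDKS}.

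We show that the assumption on times in \cite{IMS} has an analogue in every rank, and that for an irreducible curve it suffices. The results are the following.
\begin{itemize}
\item A Lax system of any rank with an irreducible spectral curve is reconstructed by the topological recursion at non-singular times (Theorem \ref{thm:main}). Genus $0$ and parity are conclusions. Higher order branch points and resonant Fuchsian poles are allowed, the latter outside a nowhere dense set of times.
\item For a Jimbo--Miwa--Ueno system with an irregular pole and an irreducible curve, every time is non-singular (Corollary \ref{cor:JMU}).
\item For Painlev\'e II--VI the reconstruction holds for all values of the monodromy parameters, including those with a reducible curve (Corollary \ref{cor:P}).
\item It is false that every power series solution of an isomonodromic system is of topological type. Corollary \ref{cor:JMU} fails without the irregular pole, and it fails without irreducibility (Section \ref{sec:examples}).
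\end{itemize}

Several ingredients come from earlier work. The time equation is used to exclude poles at double points in \cite{BBE,IM,IMS,BEM}. The determinant form of the loop equations is from \cite{BBE,BEMloop}, and their solution at higher branch points follows \cite{BoE13,BBCCN}. The proof for the $\tau$-function adapts the variational argument of \cite{EO,BBE}. The main new step derives the geometry of the curve from rigidity. We also solve the loop equations by induction on the power of $\hbar$ alone. In \cite{IM,IMS} the pole structure is used to obtain the leading order of $W_n$; here it gives the parity as well. All series in $\hbar$ are formal.

Section \ref{sec:Lax} introduces the systems and Section \ref{sec:formal} defines non-singular times. Section \ref{sec:curve} describes the spectral curve and the recursion. The main theorem is stated in Section \ref{sec:det}, and open questions are listed in Section \ref{sec:concl}. The proofs occupy Appendices \ref{app:curve}--\ref{app:P}.

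\section{Lax systems and $\tau$-functions}\label{sec:Lax}

\subsection{Lax systems}

Let $U\subset\CC^m$ be a domain, with $m\ge0$. We consider compatible systems of rank $N$,
\begin{equation}\label{eq:Lax}
\hbar\,d\Psi=\Omega\Psi,\qquad \Omega=\DD\,dx+\sum_{k=1}^m\RR_k\,dt_k=\sum_{j\ge0}\hbar^j\Omega^{(j)}.
\end{equation}
The coefficients are rational in $x$ and holomorphic in $t\in U$. Their poles lie on finitely many disjoint holomorphic sections $x=b(t)$ of $\mathbb P^1\times U$. Other points are called \emph{ordinary}. Our statements are local in $t$ and invariant under M\"obius transformations of $x$. We therefore take $\infty$ to be a generic ordinary point, and write $\xi=x-b(t)$ near a pole.

\begin{definition}\label{def:Lax}
We call \eqref{eq:Lax} a \emph{Lax system} if, for every $t$, the polynomial $\det(y-\DD^{(0)})$ in $y$ has no multiple factor, and if each pole is of one of two kinds.
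\begin{itemize}
\item \emph{Fuchsian.} The form $\Omega-A\,d\xi/\xi$ is holomorphic for some $A=A(t,\hbar)$ whose characteristic polynomial does not depend on $\hbar$. Its roots, the \emph{exponents}, are arbitrary.
\item \emph{Irregular.} There are a decomposition $\CC^N=\bigoplus_p\CC^{r_p}$ and a basis of formal solutions
\begin{equation}\label{eq:irr}
\psi_p=G\,v_p\,e^{(T_p+S_p)/\hbar},\qquad
v_p=\zeta^{(1-r_p)/2}(1,\zeta,\dots,\zeta^{r_p-1})^{\mathsf T}\in\CC^{r_p},
\end{equation}
where $\zeta$ runs over the roots of $\zeta^{r_p}=\xi$. Here $G$ is an invertible matrix power series in $(\xi,\hbar)$, and $S_p$ is a power series in $(\zeta,\hbar)$. The function $T_p$ does not depend on $\hbar$. It is the sum of an element of $\zeta^{-1}\CC[\zeta^{-1}]$ and a constant multiple of $\ln\zeta$. All coefficients are holomorphic in $t$. If some $r_p>1$, we require $b$ to be constant.
\end{itemize}
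\end{definition}

Consider a pole of order at least two whose leading coefficient has distinct eigenvalues at $\hbar=0$. The usual formal diagonalization divides only by differences of these eigenvalues, so it gives \eqref{eq:irr} with all $r_p=1$. The definition then asks only that the irregular times and the formal exponents be independent of $\hbar$. This is the setting of \cite{JMU}. If all irregular poles are of this kind, and the times are the positions of the poles and all the non-logarithmic coefficients of the $T_p$, we speak of a \emph{Jimbo--Miwa--Ueno (JMU) system}.

The pairs for Painlev\'e II--VI in \cite{IMS} come from those of \cite{JM} by an $x$-independent gauge transformation, a scalar one, and a homogeneous rescaling by $\hbar$. They are Lax systems for any monodromy parameters, provided that their entries are power series in $\hbar$ and $\det\DD^{(0)}\not\equiv0$.

Near a point $x_0$ that is not an irregular pole, we define holomorphic \emph{local matrices} $A_0,\dots,A_m$ by
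\begin{equation}\label{eq:local}
\Omega=A_0\,d\xi+\sum_{k\ge1}A_k\,dt_k\qquad\text{or}\qquad
\Omega=A_0\,\frac{d\xi}{\xi}+\sum_{k\ge1}A_k\,dt_k .
\end{equation}
The first form is used at an ordinary point, with $\xi=x-x_0$, and the second at a Fuchsian pole. Let $\partial_0,\dots,\partial_m$ be the dual vector fields, so that $\hbar\partial_k\Psi=A_k\Psi$. Compatibility gives $\hbar\,\partial_{t_k}A=[A_k|_{\xi=0},A]$, so the exponents do not depend on $t$.

\subsection{The $\tau$-function}

A dot denotes the derivative in one of the times, at fixed $x$. At an irregular pole, let $w_p$ be the diagonal entry of $\Psi^{-1}\partial_x\Psi\,dx$ that corresponds to $\psi_p$. We write $d\ln\tau$ for the one-form on $U$ with components
\begin{equation}\label{eq:tau}
\partial_t\ln\tau=\sum_{b\text{ Fuchsian}}\frac{\dot b}{2\hbar^2}\Res_{x\to b}\Tr\DD^2\,dx
-\frac1\hbar\sum_p\Res_{\zeta\to0}\dot T_p\,w_p .
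\end{equation}
In the setting of \cite{JMU} this is the usual isomonodromic $\tau$-function.

\section{Formal series expansion in $\hbar$}\label{sec:formal}

\subsection{WKB projectors}

We recall the standard formal diagonalization (see \cite{BBE}).

\begin{lemma}\label{lem:WKB}
Near an ordinary point where $\DD^{(0)}$ has distinct eigenvalues, there is an invertible power series $V$ such that $V^{-1}\Omega V-\hbar V^{-1}dV$ is diagonal, with closed entries. The projectors $M_j=VE_{jj}V^{-1}$ satisfy $\hbar\,dM_j=[\Omega,M_j]$. They are the only rank one idempotent power series solutions of $\hbar\partial_xM=[\DD,M]$.
\end{lemma}

\begin{proof}
Diagonalize $\DD^{(0)}$, and remove the off-diagonal part of $\DD$ order by order, dividing by differences of eigenvalues. In this gauge, let $X$ be a power series such that $\hbar\partial_xX-[\DD,X]$ is diagonal. Its lowest off-diagonal term commutes with $\DD^{(0)}$, so $X$ is diagonal. This applies to each $\RR_k$ and to $M$. Compatibility then says that the diagonal entries are closed.
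\end{proof}

The argument is algebraic, so it also applies to Puiseux series at a pole. At leading order, the diagonal entries are forms $y\,dx+\sum s_k\,dt_k$, where $y$ and $s_k$ are simultaneous eigenvalues of $\DD^{(0)}$ and $\RR_k^{(0)}$. Thus
\begin{equation}\label{eq:Poisson}
\partial_{t_k}y=\partial_xs_k .
\end{equation}

\subsection{Singular times}

At order $\hbar^0$, compatibility says that $\DD^{(0)}$ and the $\RR_k^{(0)}$ commute. For a Painlev\'e system this is an algebraic equation for $q^{(0)}$. The singular times of \cite{IMS} are those where it has a multiple root, that is, a solution with a nontrivial first order deformation. In any rank, we only need to exclude deformations by conjugation.

\begin{definition}\label{def:ns}
Fix $t$. A rational matrix $X(x)$ is \emph{admissible} if it is holomorphic at the irregular poles, and if at every other point all the commutators $[X,A_k^{(0)}]$, $0\le k\le m$, are holomorphic. The time $t$ is \emph{non-singular} if for every admissible $X$ there is a constant matrix $C$ with $[X-C,\DD^{(0)}]=0$.
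\end{definition}

An admissible $X$ gives a deformation $[X,\Omega^{(0)}]$ that preserves the commutation relations, the pole orders and the eigenvalues. The definition asks that this deformation be a constant change of basis. It involves only $\Omega^{(0)}$.

\section{Spectral curves and topological recursion}\label{sec:curve}

\subsection{The spectral curve}

The \emph{spectral curve} $\Sigma$ is the compact normalization of $\det(y-\DD^{(0)}(x))=0$. By the uniqueness in Lemma \ref{lem:WKB}, the $M_j$ are the branches of one series $M(z)$ whose coefficients are meromorphic on $\Sigma$. The $s_k$ are meromorphic on $\Sigma$ too. The eigenvalues $\alpha_k$ of the local matrices $A_k^{(0)}$ are holomorphic above $x_0$. Note that $\alpha_0=y$ at an ordinary point and $\alpha_0=\xi y$ at a Fuchsian pole.

\begin{lemma}\label{lem:irr}
The indices $p$ in \eqref{eq:irr} label the points of $\Sigma$ above $b$, and $\zeta$ is a local coordinate at $p$. We have $w_p=\hbar^{-1}\Tr(\DD M)dx$. The forms $M\,dx$ and $w_p-y\,dx/\hbar$, and the function $s-\dot T_p$, are holomorphic at $p$. The polar part of $\RR$ at $b$ is
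\begin{equation}\label{eq:Rb}
\RR_b(x)=\sum_{p\text{ above }b}\Res_{z\to p}\frac{\dot T_p\,M(z)\,dx(z)}{x-x(z)} .
\end{equation}
\end{lemma}

\begin{proof}
The projector onto $\psi_p$ in the basis \eqref{eq:irr} is $Gm_pG^{-1}$, where $m_p$ has entries $\zeta^{i-j}/r_p$ in the block $p$ and vanishes elsewhere. By Lemma \ref{lem:WKB} it is a branch of $M$, and all branches arise once. This gives the labelling and the formula for $w_p$. Since $dx=r_p\zeta^{r_p-1}d\zeta$, the form $M\,dx$ is holomorphic. The powers of $\zeta$ in $v_p$ have sum zero, so
\[
w_p=\hbar^{-1}d_x(T_p+S_p)+\Tr(m_pG^{-1}d_xG).
\]
Finally $\dot v_p=0$, whence $\RR=\hbar\dot GG^{-1}+\sum_{\text{sheets}}(\dot T_p+\dot S_p)M$. The remaining claims follow from these two formulas.
\end{proof}

\subsection{General features of the spectral curve}

Let $R\subset\Sigma$ be the set of ramification points of $x$ that do not lie above an irregular pole. We call them \emph{branch points}. The next two results are proved in Appendix \ref{app:curve}.

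\begin{proposition}\label{prop:crit}
Suppose that $\Sigma$ is irreducible. The time $t$ is non-singular if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] $\Sigma$ has genus $0$.
\item[(b)] The functions $\alpha_0,\dots,\alpha_m$ separate the points above each ordinary point and each Fuchsian pole.
\item[(c)] At each branch point, some $d\alpha_k$ is nonzero.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:branch}
Suppose that $\Sigma$ is irreducible and $t$ is non-singular for all $t\in U$. Let $U'$ be the set of times at which $d\alpha_0\ne0$ at every branch point. Then $U'$ contains a dense open subset of $U$. If each Fuchsian pole has pairwise distinct exponents, then $U'=U$.
\end{proposition}

For $t\in U'$, a branch point of index $r$ is therefore of one of two types. In the notation of \cite{BBCCN}, it has type $(r,r+1)$ above an ordinary point. Above a Fuchsian pole it has type $(r,1)$, once a function of $x$ is subtracted from $y$. For a point $a\in\Sigma$, put $\theta_a=\alpha_0(a)$ if $a$ lies above a Fuchsian pole, and $\theta_a=0$ if it lies above an ordinary point.

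\subsection{Topological recursion}

Let $z$ be a global coordinate on $\Sigma\simeq\mathbb P^1$, and set
\[
\omega_1^{(0)}=y\,dx,\qquad \omega_2^{(0)}=\frac{dz_1dz_2}{(z_1-z_2)^2}.
\]
For $z$ near a point $a$ of ramification index $r$, let $\ff(z)$ be the set of the $r$ points near $a$ with the same value of $x$.

\begin{definition}[\cite{EO,BoE13}]
For $2g-1+n>0$ and $J=(z_1,\dots,z_n)$,
\begin{equation}\label{eq:TR}
\omega^{(g)}_{n+1}(z_0,J)=-\sum_{a\in R}\Res_{z\to a}\Big(\int_a^z\omega_2^{(0)}(z_0,\cdot)\Big)
\sum_{\substack{z\in I\subset\ff(z)\\|I|\ge2}}
\frac{\sum'\prod_{l=1}^{\ell}\omega^{(g_l)}_{|I_l|+|J_l|}(I_l,J_l)}
{\prod_{z'\in I\setminus z}\big(\omega_1^{(0)}(z')-\omega_1^{(0)}(z)\big)} .
\end{equation}
The sum $\sum'$ runs over the partitions of $I$ into nonempty blocks $I_1,\dots,I_\ell$, the decompositions $J=J_1\sqcup\dots\sqcup J_\ell$, and the genera with $\sum g_l=g+\ell-|I|$. Terms containing $\omega_1^{(0)}$ are omitted. For $g\ge2$, the free energy is
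\begin{equation}\label{eq:Fg}
F^{(g)}=\frac1{2-2g}\sum_{a\in R}\Res_{z\to a}\Phi\,\omega_1^{(g)},\qquad
d\Phi=y\,dx-\theta_a\frac{d\xi}{\xi}\ \text{ near }a .
\end{equation}
\end{definition}

The form $d\Phi$ is holomorphic at $a$. For simple branch points \eqref{eq:TR} is the recursion of \cite{EO}, or that of \cite{DN} above a Fuchsian pole. Our kernel has the opposite orientation to that of \cite{EO,IMS}. This multiplies $\omega_n^{(g)}$ by $(-1)^n$ and $F^{(g)}$ by $-1$.

\section{Determinantal formulas and topological type property}\label{sec:det}

\subsection{Determinantal formulas}

\begin{definition}[\cite{BE,BBE}]
Write $x_i=x(z_i)$. The correlation functions are $W_1=\hbar^{-1}\Tr(\DD M)\,dx$ and, for $n\ge2$,
\begin{equation}\label{eq:Wn}
W_n(z_1,\dots,z_n)=(-1)^{n-1}\sum_{\sigma:\ n\text{-cycles}}
\frac{\Tr M(z_1)M(z_{\sigma(1)})\cdots M(z_{\sigma^{n-1}(1)})}{\prod_{i}(x_{\sigma(i)}-x_i)}\,dx_1\cdots dx_n .
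\end{equation}
\end{definition}

We put $W_1'=W_1-y\,dx/\hbar$ and $W_n'=W_n$ for $n\ge2$. These are power series in $\hbar$.

\begin{definition}[\cite{BBE,IMS}]
A system with a spectral curve of genus $0$ is \emph{of topological type} if it has the following properties.
\begin{enumerate}
\item \emph{Parity:} $W_n|_{\hbar\to-\hbar}=(-1)^nW_n$.
\item \emph{Pole structure:} $W'_n-\delta_{n,2}\,\omega_2^{(0)}$ has poles only at the branch points.
\item \emph{Leading order:} $W_n=O(\hbar^{n-2})$.
\end{enumerate}
\end{definition}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Consider a Lax system of any rank. Suppose that its spectral curve is irreducible and that $t$ is non-singular, for all $t\in U$. Then $\Sigma$ has genus $0$. For every $t$ in the set $U'$ of Proposition \ref{prop:branch}, the system is of topological type and
\begin{equation}\label{eq:main1}
W_n=\sum_{g\ge0}\hbar^{2g-2+n}\,\omega_n^{(g)}\qquad(n\ge1).
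\end{equation}
Moreover, on every open subset of $U'$ where the ramification profile of $x$ is constant,
\begin{equation}\label{eq:main2}
d\ln\tau=\sum_{g\ge0}\hbar^{2g-2}\,d\tau^{(g)},\qquad d\tau^{(g)}=dF^{(g)}\quad(g\ge2).
\end{equation}
\end{theorem}

Formula \eqref{eq:main1} is proved in Appendices \ref{app:pole} and \ref{app:loop}, and it implies the three TT conditions. Formula \eqref{eq:main2} is proved in Appendix \ref{app:tau}. The case $m=0$ is allowed; the theorem then concerns a single equation with a rigid leading term.

\begin{remark}
The terms $d\tau^{(0)}$ and $d\tau^{(1)}$ are residues of $\omega_1^{(0)}$, $\omega_1^{(1)}$ and $\omega_2^{(0)}$, by \eqref{eq:tau} and \eqref{eq:trace}. The free energies $F^{(0)}$ and $F^{(1)}$ require separate definitions, which we do not give for our general branch points. For the generic case see \cite[Corollary 4.2]{BBE} and \cite{IMS}.
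\end{remark}

\begin{corollary}\label{cor:JMU}
Theorem \ref{thm:main} applies to every JMU system, of any rank, that has an irregular pole and an irreducible spectral curve.
\end{corollary}

\begin{proof}
Choose $p$ above an irregular pole, and let $t_1$ be the coefficient of $\xi^{-1}$ in $T_p$. The poles do not move with $t_1$, so $\RR_1=A_1$ is holomorphic away from the irregular poles. By Lemma \ref{lem:irr}, the function $s_1$ has a simple pole at $p$ and no other pole. It is thus an isomorphism $\Sigma\to\mathbb P^1$. Conditions (a)--(c) of Proposition \ref{prop:crit} follow.
\end{proof}

The corollary includes $\mathfrak{sl}_N$ systems. Indeed, one can restore the missing times by multiplying $\Psi$ by a scalar exponential, and this does not affect Definition \ref{def:ns}. Irreducibility is automatic for generic exponents. On a component of degree $N'<N$, the residue theorem for $y\,dx$ would force a vanishing sum of exponents, $N'$ from each pole.

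\begin{corollary}\label{cor:P}
Take one of the Lax pairs of \cite{IMS} for Painlev\'e II--VI, with arbitrary monodromy parameters. Take any formal solution for which its entries are power series in $\hbar$, holomorphic on $U$, with $\det\DD^{(0)}\not\equiv0$. Then \eqref{eq:main1} and \eqref{eq:main2} hold on a dense open subset of $U$. If $\Sigma$ is irreducible at $t$ and no Fuchsian pole has zero exponents, they hold at $t$.
\end{corollary}

The proof is in Appendix \ref{app:P}. A reducible curve is here a union of two unramified spheres, and $\omega_2^{(0)}$ is taken to be zero between them. The irreducible curves not covered by \cite{IMS} include those with a branch point at a pole, such as $y^2=(x-q_0)^2(x+2q_0+2t)/x$ for Painlev\'e IV with $\theta_0=0$. Painlev\'e I has no monodromy parameter, so there is no assumption to remove.

\subsection{Two counterexamples}\label{sec:examples}

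\begin{example}[No irregular pole]\label{ex:fuchs}
Take two Painlev\'e VI systems $\Psi^1,\Psi^2$ as in \cite{IMS}, with the same time and with four distinct branch values. This is possible: in the spectral curve of \cite{IMS}, the branch values at a given $t$ can be prescribed by choosing the parameters. The product $\Psi^1\otimes\Psi^2$ solves a Fuchsian isomonodromic system of rank $4$, with $\hbar$-independent exponents. Its spectral curve is the fibre product of the two curves, which is irreducible of genus $1$.

Evaluate $W_4$ on the four points of one fibre, using \eqref{eq:cyc} below. Since $\DD=\DD^1\otimes1+1\otimes\DD^2$, only two cycles contribute. The result is $-2W_2^1(z,\bar z)W_2^2(z,\bar z)$, where $z,\bar z$ are the two points of the fibre on each curve. This is nonzero at order $\hbar^0$. So $W_4\ne O(\hbar^2)$, and the TT property fails even in its higher genus form \cite{BBE}. In particular, non-singularity cannot be dropped from Theorem \ref{thm:main}.
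\end{example}

\begin{example}[Reducible curve]\label{ex:red}
Let $V(t)$ solve the isomonodromy equations of $\partial_x\Psi=(\operatorname{diag}(t_1,t_2,t_3)+V/x)\Psi$. Choose $V$ antisymmetric at the initial time, with $V_{12}=1$, $V_{13}=i$ and $V_{23}=0$. Then $V$ stays nilpotent with zero diagonal. Replacing $x$ by $x/\hbar$ gives an isomonodromic Lax system with
\[
\DD=\operatorname{diag}(t_1,t_2,t_3)+\hbar V/x ,
\]
an irregular pole at $\infty$, and all exponents zero. Its curve consists of three lines and has no branch point. The diagonalizing gauge is $1+\hbar\Gamma/x+O(\hbar^2)$, with $\Gamma_{ij}=V_{ij}/(t_j-t_i)$ for $i\ne j$. Between the first two sheets this gives
\[
W_2=\hbar^2\,\frac{V_{12}V_{21}}{(t_1-t_2)^2}\,\frac{dx_1dx_2}{x_1^2x_2^2}+O(\hbar^3),
\]
whereas the recursion gives zero.
\end{example}

\section{Conclusion}\label{sec:concl}

For an irreducible spectral curve, rigidity of the leading order implies the TT property in every rank, and an irregular pole with its times implies rigidity. The following questions remain open.
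\begin{itemize}
\item Example \ref{ex:fuchs} has special exponents. For Schlesinger systems of rank at least $3$ with at least four poles and generic exponents, is every power series solution non-singular? We have not been able to decide this.
\item Non-singularity is sufficient, but we do not claim that it is necessary for a given solution. Does a singular leading term always admit some extension in $\hbar$ that is not of topological type?
\item Borel summability for the Painlev\'e systems is studied in \cite{ALM}. The analogous question for the series of Corollary \ref{cor:JMU} is not addressed here.
\end{itemize}

\appendix

\section{Proof of the properties of the spectral curve}\label{app:curve}

For a function $f$ on $\Sigma$, put $\hat f(x)=\sum_{x(z)=x}f(z)M^{(0)}(z)$. This identifies the meromorphic functions on $\Sigma$ with the rational matrices that commute with $\DD^{(0)}$. In particular $A_k^{(0)}=\hat\alpha_k$. If $\hat f$ is holomorphic at $x_0$, then its eigenvalue $f$ is holomorphic above $x_0$.

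Let $\OO$ be the ring of germs at $x_0$, and $\OO'$ the ring of germs on $\Sigma$ along the fibre of $x_0$. With $\zeta^{r_a}=\xi$ near $a$, we have
\[
Q:=\OO'/\xi\OO'=\bigoplus_{a\text{ above }x_0}\CC[\zeta]/(\zeta^{r_a}).
\]
Call $f\in\OO'$ a \emph{generator} if $\hat f$ is holomorphic at $x_0$, and $f$ separates the points of the fibre and is a local coordinate at the ramified ones. Such an $f$ generates the algebra $Q$, so $\OO'=\OO[f]$ by Nakayama's lemma. Hence $\hat g$ is holomorphic for all $g\in\OO'$. This makes $\OO^N$ a torsion-free $\OO'$-module of rank one. It is free, since $\OO'$ is a product of discrete valuation rings. Therefore, \emph{if a generator exists, $\CC^N$ is identified with $Q$ in such a way that $\hat g(x_0)$ is multiplication by $g$.}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Suppose that $t$ is non-singular. Take an ordinary point $c$ where $\DD^{(0)}$ has distinct eigenvalues, and a point $c'$ above it. The matrix $M^{(0)}(c')/(x-c)$ is admissible, so it equals $C+\hat u$ for some function $u$. This function has a simple pole at $c'$ and no other pole. Thus $u$ is a global coordinate, which proves (a).

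Conditions (b) and (c) are clear above $c$. At any other $x_0$, the function $u$ is a generator, so we identify $\CC^N$ with $Q$. Let $Y$ commute with all the $A_k^{(0)}(x_0)$. Then $Y/\xi$ is admissible, so $Y/\xi=C+\hat f$. Multiplying by $\xi$ shows that $Y$ is multiplication by $\xi f\in\OO'$.

Write $1_a$ for the unit of the summand $a$ of $Q$. If (b) fails for two points $a,a'$, or if (c) fails at $a$, consider respectively
\[
Y:g\mapsto g(a)\,\zeta^{r_{a'}-1}1_{a'},\qquad\qquad
Y:g\mapsto \partial_\zeta g(a)\,\zeta^{r_a-1}1_a .
\]
Each map commutes with multiplication by every $\alpha_k$. Neither is a multiplication: the first mixes two summands, and the second is nonzero but kills $1$. This contradiction proves (b) and (c).

Conversely, assume (a)--(c) and let $X$ be admissible. At a pole $x_0$ of $X$, a generic constant combination $\alpha=\sum c_k\alpha_k$ is a generator. The leading Laurent coefficient of $X$ commutes with the cyclic matrix $\hat\alpha(x_0)$, so it is a polynomial in that matrix. Subtracting terms $\xi^{-l}P(\hat\alpha)$, we find a meromorphic germ $f_{x_0}$ such that $X-\hat f_{x_0}$ is holomorphic. By (a), there is a global function $f$ with the principal parts of the $f_{x_0}$ and no other poles. Then $X-\hat f$ is holomorphic everywhere. At an irregular pole this holds because $\hat f\,dx$ is the trace of the holomorphic form $fM^{(0)}dx$. So $X-\hat f$ is constant.
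\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branch}]
Let $a$ be a branch point above an ordinary point $x_0$, at time $t^0$. We show that $dy(a)\neq0$. By (c) we may assume that $ds(a)\neq0$, where $s=s_k$ for some $k\ge1$. We vary only $t=t_k$.

By (b), the sheets meeting at $a$ span a holomorphic invariant subbundle near $(x_0,t^0)$, namely a spectral subspace of a generic combination of the $A_j^{(0)}$. On it, $\RR_k^{(0)}$ is cyclic at $(x_0,t^0)$, hence also nearby. So $\DD^{(0)}$ is a polynomial in $\RR_k^{(0)}$ with holomorphic coefficients. Let $P(s,x,t)$ be the characteristic polynomial of $\RR_k^{(0)}$ on this subbundle. The function $P(s(a),x,t^0)=\prod_{z'\in\ff(z)}(s(a)-s(z'))$ has a simple zero at $x_0$. Thus the curve is given by holomorphic functions $x=X(s,t)$ and $y=Y(s,t)$. Equation \eqref{eq:Poisson} becomes
\[
Y_tX_s-Y_sX_t=1 .
\]
At $a$ we have $X_s=0$, so $Y_s\ne0$.

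Now consider a Fuchsian pole. If its exponents are distinct, no branch point lies above it. In general, for $t$ outside a proper analytic subset, the discriminant of $A_0^{(0)}$ is a power of $\xi$ times a unit. The ramification indices are then locally constant, and the $\alpha_k$ are holomorphic in $(\zeta,t)$. The form $\alpha_0\,d\xi/\xi+\sum\alpha_k\,dt_k$ is closed, so $r\,\partial_{t_k}\alpha_0=\zeta\,\partial_\zeta\alpha_k$. For $c(t)=\partial_\zeta\alpha_0|_{\zeta=0}$ we get
\[
r\,\partial_{t_k}c=\partial_\zeta\alpha_k|_{\zeta=0}.
\]
By (c), the function $c$ and its differential never vanish together. Hence $c\ne0$ on a dense open set.
\end{proof}

\section{Proof of the pole structure}\label{app:pole}

Irreducibility is not used in this appendix. Call a point $a$ above an ordinary point or a Fuchsian pole \emph{separated} if the $\alpha_k$ distinguish it from every other point of its fibre.

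\begin{lemma}\label{lem:split}
Let $a$ be a separated point of index $r\geq1$ above $x_0$. Every coefficient of $\Pi=\sum_{z'\in\ff(z)}M(z')$ is holomorphic at $x_0$. If $x_0$ is a Fuchsian pole, the residue $A$ preserves the image of $\Pi(x_0)$, and its characteristic polynomial there is $(\lambda-\theta_a)^r$.
\end{lemma}

\begin{proof}
Choose constants $c_k$ such that $\alpha=\sum c_k\alpha_k$ distinguishes $a$ in its fibre. Put $B=\sum c_kA_k$ and $\partial=\sum c_k\partial_k$. For nearby times, extend $\Pi$ as the sum over the sheets on which $\alpha$ is close to $\alpha(a)$. Then $\Pi^{(0)}$ is a spectral projector of $B^{(0)}$, holomorphic in $(x,t)$. The equations $\hbar\partial\Pi=[B,\Pi]$ and $\Pi^2=\Pi$ give
\begin{align*}
[B^{(0)},\Pi^{(j)}]&=\partial\Pi^{(j-1)}-\sum_{i<j}[B^{(j-i)},\Pi^{(i)}],\\
\Pi^{(j)}-\Pi^{(0)}\Pi^{(j)}-\Pi^{(j)}\Pi^{(0)}&=\sum_{0<i<j}\Pi^{(i)}\Pi^{(j-i)} .
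\end{align*}
Write matrices in blocks with respect to $\Pi^{(0)}$. The two diagonal blocks of $B^{(0)}$ have disjoint spectra, so $\operatorname{ad}B^{(0)}$ has a holomorphic inverse on the off-diagonal blocks. The first equation thus determines these blocks of $\Pi^{(j)}$, and the second determines the diagonal ones. Holomorphy follows by induction.

At a Fuchsian pole, setting $\xi=0$ in $\hbar\xi\partial_\xi\Pi=[A_0,\Pi]$ gives $[A,\Pi(x_0)]=0$. The characteristic polynomial of $A$ on the image divides a polynomial with roots in $\CC$. So it does not depend on $\hbar$, and at $\hbar=0$ it is $(\lambda-\theta_a)^r$.
\end{proof}

\begin{proposition}\label{prop:pole}
Suppose that the components of $\Sigma$ have genus $0$, and fix $z_2,\dots,z_n$ generically. As a form in $z_1$, the series $W_n'-\delta_{n,2}\,\omega_2^{(0)}$ is holomorphic at every separated unramified point and above every irregular pole.
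\end{proposition}

\begin{proof}
At these points $M\,dx$ is holomorphic, by Lemmas \ref{lem:irr} and \ref{lem:split}. Above $\infty$ the same is true of $M$. For $n\geq2$, this leaves only the possible poles at $x_1=x_j$ in \eqref{eq:Wn}.

For $n\geq3$ such a pole is at most simple. It comes from the cycles in which $1$ and $j$ are adjacent. These cancel in pairs, because $M(z_1)$ and $M(z_j)$ commute when $x_1=x_j$. For $n=2$, we have $\Tr([\DD,M_i]M_j)=0$, so $\Tr M_i(x_1)M_j(x_2)=\delta_{ij}+O((x_1-x_2)^2)$. Hence $W_2$ has the same singularity as $\omega_2^{(0)}$.

The form $W_1'$ is clearly holomorphic above an ordinary point. Above an irregular pole we use Lemma \ref{lem:irr}. Above a Fuchsian pole, Lemma \ref{lem:split} gives $\Tr(A_0M)=\theta_a+O(\xi)$, so the pole of $W_1$ is that of $y\,dx/\hbar$.
\end{proof}

Under the hypotheses of Theorem \ref{thm:main}, Proposition \ref{prop:crit} shows that all poles of $W_n'-\delta_{n,2}\,\omega_2^{(0)}$ lie in $R$.

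\section{Proof of the recursion}\label{app:loop}

\subsection{Loop equations}

In this subsection we divide all forms by the $dx$'s. Fix generic points $w_1,\dots,w_n$, put $x_j=x(w_j)$, and let $\epsilon_1,\dots,\epsilon_n$ be commuting variables with $\epsilon_j^2=0$. Define
\begin{equation}\label{eq:Lambda}
\Lambda(x)=\frac{\DD(x)}\hbar+\sum_{l\ge1}(-1)^l\sum_{j_1,\dots,j_l\text{ distinct}}
\frac{\epsilon_{j_1}\cdots\epsilon_{j_l}\,M(w_{j_1})\cdots M(w_{j_l})}{(x_{j_1}-x)(x_{j_2}-x_{j_1})\cdots(x-x_{j_l})} .
\end{equation}
For a nonempty set $I$ of points in the fibre of $x$, put
\[
\WW(I)=\sum_{K\subset\{1,\dots,n\}}\epsilon_K\,W_{|I|+|K|}(I,w_K),\qquad \epsilon_K=\prod_{j\in K}\epsilon_j .
\]
Define $\WW'(I)$ in the same way from the $W'_n$.

When $z$ and $z'$ tend to distinct points of one fibre, $M(z)M(z')/(x(z')-x(z))$ tends to $\hbar^{-1}M(z)\DD M(z')$. Cutting each cycle in \eqref{eq:Wn} at the points of $I$ therefore gives
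\begin{equation}\label{eq:cyc}
\WW(I)=(-1)^{|I|-1}\sum_{\text{cyclic orders of }I}\Tr\prod_{z\in I}\big(M(z)\Lambda(x)\big).
\end{equation}
Let $\ff$ be a set of $r$ points of the fibre, let $\Pi=\sum_{z\in\ff}M(z)$, and let $\Lambda_\ff$ be $\Pi\Lambda\Pi$ acting on the image of $\Pi$. In a basis that diagonalizes the $M(z)$, formula \eqref{eq:cyc} is a signed sum over cycles of products of entries of $\Lambda$. Decomposing permutations into cycles, we obtain
\begin{equation}\label{eq:det}
\det(\Lambda_\ff-\lambda)=\sum_{\{I_l\}\text{ partition of }\ff}\ \prod_l\big(\WW(I_l)-\lambda\,\delta_{|I_l|,1}\big).
\end{equation}
Choose $z\in\ff$ and put $\lambda=y(z)/\hbar$. A singleton $\{z'\}$ then contributes $\WW'(z')+(y(z')-y(z))/\hbar$. Expanding the products gives
\begin{equation}\label{eq:loop}
\frac{\hbar^{r-1}\det(\Lambda_\ff-y(z)/\hbar)}{\prod_{z'\in\ff\setminus z}(y(z')-y(z))}
=\WW'(z)+\sum_{\substack{z\in I\subset\ff\\|I|\ge2}}\hbar^{|I|-1}
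\frac{\sum_{\{I_l\}\text{ partition of }I}\prod_l\WW'(I_l)}{\prod_{z'\in I\setminus z}(y(z')-y(z))}.
\end{equation}

\subsection{Proof of \eqref{eq:main1}}

Let $t\in U'$, let $a\in R$ have index $r$, and take $\ff=\ff(z)$. Write
\[
\det\Big(\Lambda_\ff-\frac{\theta_a}{\hbar\xi}-\mu\Big)=\sum_{i=0}^re_i\,(-\mu)^{r-i}.
\]
By Lemma \ref{lem:split}, the image of $\Pi$ has a frame that is holomorphic at $\xi=0$ to all orders in $\hbar$. The terms of \eqref{eq:Lambda} with $l\geq1$ are holomorphic there too. At a Fuchsian pole, the matrix $\hbar\xi\Lambda_\ff-\theta_a$ is holomorphic, and it is nilpotent at $\xi=0$ by the same lemma. For $i\ge1$ we thus have, coefficient by coefficient,
\begin{equation}\label{eq:bounds}
e_i=O(1)\ \text{ at an ordinary point},\qquad e_i=O(\xi^{1-i})\ \text{ at a Fuchsian pole}.
\end{equation}

Substitute $\mu=(y(z)-\theta_a/\xi)/\hbar$. At an ordinary point the determinant in \eqref{eq:loop} is $O(1)$. The denominator has the exact order $\zeta^{r-1}$, because $d\alpha_0(a)\ne0$. At a Fuchsian pole we have $\mu=O(\zeta/\xi)$, so the determinant is $O(\xi^{1-r})$. The denominator has the exact order $(\zeta/\xi)^{r-1}$. In both cases the left side of \eqref{eq:loop} is $O(\zeta^{1-r})$, so its product with $dx$ is holomorphic at $a$. The bound on $e_1$ shows in addition that $\WW'(z)\,dx$ has no residue at $a$.

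A meromorphic form $\eta$ on the sphere, with poles only in $R$ and no residues, satisfies
\[
\eta(z_0)=\sum_{a\in R}\Res_{z\to a}\Big(\int_a^z\omega_2^{(0)}(z_0,\cdot)\Big)\eta(z).
\]
By Proposition \ref{prop:pole}, this applies to $W'_{n+1}-\delta_{n,1}\omega_2^{(0)}$. Take the coefficient of $\epsilon_1\cdots\epsilon_n$ in \eqref{eq:loop}, with $J=(w_1,\dots,w_n)$. We find
\begin{multline}\label{eq:hrec}
W'_{n+1}(z_0,J)=\delta_{n,1}\,\omega_2^{(0)}(z_0,w_1)\\
-\sum_{a\in R}\Res_{z\to a}\Big(\int_a^z\omega_2^{(0)}(z_0,\cdot)\Big)
\sum_{\substack{z\in I\subset\ff(z)\\|I|\ge2}}\hbar^{|I|-1}
\frac{\sum\prod_lW'_{|I_l|+|J_l|}(I_l,J_l)}{\prod_{z'\in I\setminus z}\big(\omega_1^{(0)}(z')-\omega_1^{(0)}(z)\big)},
\end{multline}
where the inner sum is over partitions of $I$ and decompositions of $J$.

Every term of the second line carries a positive power of $\hbar$. So \eqref{eq:hrec} determines the coefficients of $\hbar^j$ in all the $W_n'$ from the lower coefficients, and it has only one power series solution. With $\sum g_l=g+\ell-|I|$ we have
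\[
|I|-1+\sum_l\big(2g_l-2+|I_l|+|J_l|\big)=2g-1+n .
\]
Hence \eqref{eq:TR} says that the series $\sum_g\hbar^{2g-2+n}\omega_n^{(g)}$, with $\omega_1^{(0)}$ omitted, solve \eqref{eq:hrec}. This proves \eqref{eq:main1}. The same induction shows that the $\omega_n^{(g)}$ are symmetric. \qed

\section{Proof of the formula for the $\tau$-function}\label{app:tau}

Draw small circles around the branch points and around all points above the Fuchsian poles. Let $\oint$ denote $(2\pi i)^{-1}$ times the integral over these circles. Define $\Phi$ near each of these points as in \eqref{eq:Fg}. We first check the dilaton equation of \cite{EO} for our branch points.

\begin{lemma}\label{lem:dil}
For $n\ge1$ and $z_1,\dots,z_n$ outside the circles,
\begin{equation}\label{eq:dil}
\oint\Phi(w)\,W_{n+1}(z_1,\dots,z_n,w)=-\hbar^2\partial_\hbar W_n'(z_1,\dots,z_n).
\end{equation}
If some $z_i$ are inside, the only change is an extra term $d\Phi(z_1)$ on the right when $n=1$.
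\end{lemma}

\begin{proof}
The last sentence holds because only $\omega_2^{(0)}$ has a pole on a diagonal. Let $\Delta_n$ be the left side of \eqref{eq:dil} minus the right side. It is a power series with poles only in $R$.

Add to \eqref{eq:Lambda} a point $w$ on the circles, with a variable $\epsilon_0$. Consider the operation
\[
\delta=\Big(\oint\Phi(w)\,dx(w)\,\partial_{\epsilon_0}+\hbar^2\partial_\hbar\Big)\Big|_{\epsilon_0=0}.
\]
It obeys the Leibniz rule and preserves the bounds \eqref{eq:bounds}. For $I$ near $a$, it sends $\WW(I)-\delta_{|I|,1}\theta_a/(\hbar\xi)$ to $\sum_K\epsilon_K\Delta_{|I|+|K|}(I,w_K)$, because the two terms $d\Phi$ cancel. As in Appendix \ref{app:loop}, the form
\[
\frac{\hbar^{r-1}\sum_i(\delta e_i)(-\mu)^{r-i}}{\prod_{z'\in\ff\setminus z}(y(z')-y(z))}\,dx,
\qquad \mu=\frac{y(z)-\theta_a/\xi}{\hbar},
\]
is therefore holomorphic at $a$.

Suppose that all the $\Delta_n$ are $O(\hbar^j)$, and expand this form by \eqref{eq:det}. The block $\{z\}$ is $O(1)$, the other singletons are $O(\hbar^{-1})$, and larger blocks are $O(1)$. At order $\hbar^j$ only one term survives: all blocks are singletons and $\delta$ acts on $\{z\}$. So the coefficient of $\hbar^j$ in $\Delta_{1+|K|}(z,w_K)$ is holomorphic at each $a\in R$. It is a holomorphic form on the sphere, hence zero. The lemma follows by induction on $j$.
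\end{proof}

\begin{proof}[Proof of \eqref{eq:main2}]
Summing \eqref{eq:cyc} over a whole fibre gives
\begin{equation}\label{eq:trace}
\tfrac12\Tr\Lambda^2=\tfrac12\sum_i\WW(z_i)^2-\sum_{i<j}\WW(z_i,z_j).
\end{equation}
Together with \eqref{eq:tau} and \eqref{eq:main1}, this shows that $d\ln\tau$ contains only the powers $\hbar^{2g-2}$.

Put $\hat F=\oint\Phi\,W_1'$. For $g\ge2$, its coefficient of $\hbar^{2g-1}$ is $(2-2g)F^{(g)}$. Write $\equiv$ for equality up to a term proportional to $\hbar^{-1}$. It is enough to prove that
\begin{equation}\label{eq:goal}
\partial_t\hat F\equiv-\hbar^2\partial_\hbar\,\partial_t\ln\tau .
\end{equation}

We differentiate with the circles fixed in the $x$-plane. Compatibility and $\hbar\dot M=[\RR,M]$ give $\partial_t\Tr(\DD M)=\Tr(\partial_x\RR\,M)$. By \eqref{eq:Poisson}, we have $\dot\Phi=s+\theta_a\dot b/\xi$ up to a constant, and the constant does not contribute because $W_1'$ has no residues. Let $\RR_b$ be the polar part of $\RR$ at $b$. Then
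\begin{equation}\label{eq:three}
\partial_t\hat F\equiv\oint s\,W_1'+\oint\frac{\theta_a\dot b}{\xi}\,W_1'
+\frac1\hbar\sum_b\oint\Phi\,\Tr(\partial_x\RR_b\,M)\,dx .
\end{equation}

\emph{Irregular poles.} The poles of $sW_1'$ outside the circles lie above the irregular poles. By Lemma \ref{lem:irr}, the first term of \eqref{eq:three} is
\[
h:=-\sum_p\Res_p\dot T_p\,W_1'.
\]
For irregular $b$, formula \eqref{eq:Rb} gives
\[
\Tr\big(\partial_x\RR_b(x(w))\,M(w)\big)\,dx(w)=-\sum_{p\text{ above }b}\Res_{z\to p}\dot T_p\,W_2(z,w).
\]
By Lemma \ref{lem:dil}, these poles contribute $-\hbar\partial_\hbar h$ to the last sum in \eqref{eq:three}. The total is $h-\hbar\partial_\hbar h=-\hbar^2\partial_\hbar(h/\hbar)$. This is the irregular part of \eqref{eq:goal}.

\emph{Fuchsian poles.} Here $\RR_b=-\dot b\,A/\xi$. With $\Lambda=\DD/\hbar+\epsilon_0M(w)/(x-x(w))^2$, we have
\[
\hbar^{-1}\Tr\big(\partial_x\RR_b(x(w))\,M(w)\big)=\dot b\,\Res_{x\to b}\partial_{\epsilon_0}\tfrac12\Tr\Lambda^2\,dx .
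\]
Apply $\oint\Phi\,dx(w)$ and use \eqref{eq:trace} and Lemma \ref{lem:dil}. For $z$ near a point $a$ above $b$, this operation sends $W_2(z,w)$ to $-\hbar^2\partial_\hbar W_1(z)-\theta_a\,d\xi/\xi$. It sends $W_3(z,z',w)$ to $-\hbar^2\partial_\hbar W_2(z,z')$. So $b$ contributes
\[
-\hbar^2\partial_\hbar\Big(\frac{\dot b}{2\hbar^2}\Res_{x\to b}\Tr\DD^2\,dx\Big)
-\sum_{a\text{ above }b}\Res_a\frac{\theta_a\dot b}{\xi}\,W_1
\]
to the last sum in \eqref{eq:three}. The first term is the Fuchsian part of \eqref{eq:goal}. The second cancels the middle term of \eqref{eq:three}, up to a multiple of $\hbar^{-1}$.
\end{proof}

\section{Proof for the Painlev\'e systems}\label{app:P}

A M\"obius transformation of $x$ depending on $t$ preserves the $W_n$ and the $\omega_n^{(g)}$. It replaces the local matrices by invertible holomorphic combinations, so it also preserves non-singularity. We use it to arrange that $\RR$ has a single pole $b$, which is simple, with an invertible coefficient at $\hbar=0$.
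\begin{itemize}
\item For Painlev\'e II, IV and V, the matrix $\RR$ is already affine in $x$, and its leading coefficient is a nonzero multiple of $\sigma_3$.
\item For Painlev\'e III we use the coordinate $x/t$. This replaces $\RR$ by $\RR+(x/t)\DD$, which is $x\sigma_3$ plus a term independent of $x$.
\item For Painlev\'e VI we hold three poles fixed and move a fourth one, chosen with nonzero exponents.
\end{itemize}
In the last case such a pole exists. Otherwise, move any pole whose residue is nonzero at $\hbar=0$. Then $(x-b)\RR^{(0)}$ is a nonzero matrix of degree at most one, proportional to $\DD^{(0)}$. So the components of $\Sigma$ are rational. With all exponents zero, $y\,dx$ is holomorphic on them, and hence $y=0$, which is excluded.

With $b$ placed at a finite point, we now have
\[
s^2=\frac{P(x)}{(x-b)^2},\qquad \deg P\le2,\quad P(b)\ne0 .
\]
Commuting traceless $2\times2$ matrices are proportional, so $s/y$ is a rational function of $x$. We regard $P$ as having two roots in $\mathbb P^1$.

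\subsection{Distinct roots}

The curve is irreducible of genus $0$. The function $s$ separates the sheets away from $b$ and is a local coordinate at both ramification points. If $b$ is Fuchsian, $\alpha_0$ separates the sheets above it. So Proposition \ref{prop:crit} shows that $t$ is non-singular. We apply Theorem \ref{thm:main} in the original coordinate. If no Fuchsian pole has zero exponents, then no branch point lies above a pole. In that case $U'$ contains all nearby times, and the ramification profile is constant.

\subsection{A double root}

It remains to treat an open set of times on which $P$ has a double root $x_0(t)\ne b$. The curve is a union of two unramified spheres, and on each of them $s$ has a simple zero at $x_0$. We must show that $W_n'-\delta_{n,2}\,\omega_2^{(0)}=0$ for all $n$.

By Proposition \ref{prop:pole}, these forms can have poles only above $x_0$. They have none if $x_0$ is an irregular pole or if $\alpha_0(x_0)\ne0$, and then they vanish. After discarding a nowhere dense set of times, two cases remain.
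\begin{itemize}
\item The point $x_0$ is ordinary and $y(x_0(t),t)\equiv0$. Differentiating and using \eqref{eq:Poisson}, we get $\dot x_0\,\partial_xy=-\partial_xs\ne0$. So $y$ has a simple zero at $x_0$, while $\det(\Lambda-y/\hbar)=O(1)$.
\item The point $x_0$ is a fixed Fuchsian pole with zero exponents. Then $y$ is holomorphic there and $\partial_ty(x_0)=\partial_xs(x_0)\ne0$. So $y(x_0)\neq0$ for generic $t$, while $\det(\Lambda-y/\hbar)=O(\xi^{-1})$ because $\det A=0$.
\end{itemize}
Apply \eqref{eq:loop} to the whole fibre $\ff=\{z,\bar z\}$. In both cases we conclude that
\[
\WW'(z)-\hbar\,\frac{\WW'(z,\bar z)+\WW'(z)\WW'(\bar z)}{2y(z)}
\]
has at most a simple pole at $x_0$.

Suppose that all the $W_n'-\delta_{n,2}\,\omega_2^{(0)}$ are $O(\hbar^j)$, with $j\ge0$. Then the numerator is holomorphic at $x_0$ modulo $\hbar^j$. So the coefficient of $\hbar^j$ in each of these forms has, on each sphere, at most one pole, and that pole is simple. By the residue theorem it is holomorphic, hence zero. Induction on $j$ gives \eqref{eq:main1}. Finally, \eqref{eq:tau} and \eqref{eq:trace} show that $\hbar^2d\ln\tau$ does not depend on $\hbar$. This is \eqref{eq:main2}, since $R$ is empty. \qed

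\end{document}
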